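\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\inv}{inv}
\newcommand{\F}{\mathcal F}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\od}{\bar d}

\title{Flow polytopes of threshold graphs and a telescoping product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, M\'esz\'aros and Morales found a product formula for the $(q,q^{-1})$-Ehrhart function of the flow polytope of a threshold graph with any positive netflow vector, settling a conjecture of Armstrong, Garsia, Haglund, Rhoades and Sagan. We give a short proof of their formula. The vertices are removed one at a time, and each removal produces one factor, by the partial fraction expansion of a rational function with two poles. The same argument gives their formula at $t=0$ and applies to the comparability graph of any rooted tree.
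\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{space of diagonal harmonics} $DH_n$ consists of the polynomials in $x_1,\dots,x_n,y_1,\dots,y_n$ annihilated by all the operators $\sum_i\partial_{x_i}^h\partial_{y_i}^k$ with $h+k>0$. By a theorem of Haiman \cite{Hai}, its dimension is $(n+1)^{n-1}$. Haglund \cite{Hag} wrote its bigraded Hilbert series as a weighted sum over Tesler matrices, which are the integer flows on a complete graph \cite{MMR}. In the notation recalled in Section~\ref{sec:prelim}, his identity reads
\[
\Hilb_{q,t}(DH_n)=\Ehr_{q,t}(\F_{K_{n+1}}(1,\dots,1)).
\]

The right side makes sense for other graphs and other netflows, and one can try to evaluate it directly. For complete graphs, the case $t=0$ was treated by Levande \cite{Lev} and Wilson \cite{Wil}, and the case $t=1$ by Armstrong et al.\ \cite{AGHRS} and Wilson \cite{Wil}. At $t=q^{-1}$, Armstrong et al.\ conjectured a product formula \cite[Conjecture 7.1]{AGHRS}. Liu, M\'esz\'aros and Morales \cite{LMM} proved the conjecture by establishing the following theorem, whose proof is our subject. We write $[k]_q=(q^k-1)/(q-1)$.

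\begin{mainthm}[{\cite[Theorem 5.2]{LMM}}]
Let $G$ be a threshold graph on $\{0,\dots,n\}$ with degrees $d_0\ge\dots\ge d_n$, put $\od_i=\min\{d_i,i\}$, and let $\ba\in\ZZ^n_{>0}$. Then
\[
\Ehr_{q,q^{-1}}(\F_G(\ba))=q^{\,n-\sum_{i=1}^n\od_ia_i}\prod_{i=1}^n b_i(q),
\]
where
\begin{equation}\label{eq:b}
b_i(q)=\begin{cases}
[(i+1)a_i+a_{i+1}+\dots+a_{d_i}]_q&\text{if }d_i>i,\\
[a_i]_{q^{i+1}}&\text{if }d_i=i,\\
[a_i]_{q^{d_i+1}}[d_i]_q&\text{if }d_i<i.
\end{cases}
\end{equation}
\end{mainthm}

The proof in \cite{LMM}, the only earlier one known to us, deletes the edges at vertex $n$ one by one. This expresses the Ehrhart function as a sum of Ehrhart functions with shifted netflows. Checking that the product obeys the same recurrence takes a summation identity in three parameters \cite[Lemma 5.3]{LMM}, which is verified by a separate generating function computation.

We work from the other end of the graph and absorb vertices into the sink. After $m-1$ absorptions, an edge into the sink has as its generating function a product of $m$ factors. This product telescopes to a function with two poles, so the next absorption gives two terms. The two terms differ only by a rescaling of the variables, and they combine into a $q$-integer times a smaller instance of the same problem. Thus the factors $b_i(q)$ appear one at a time, and no summation identity is needed.

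The framework is not new. Writing sums over Tesler matrices as coefficients of rational functions, and eliminating the variables in turn, is the method of Garsia, Haglund and Xin \cite{GHX} and of Gorsky and Negu\c{t} \cite[\S6.5]{GN}; see also \cite[\S2.3]{GHSR}. For general $q$ and $t$ it leads to sums over standard Young tableaux. Partial fractions were also used at $t=q^{-1}$, for the rational shuffle conjecture, in \cite{GLWX}. What we add is the observation that at $t=q^{-1}$ the elimination need never branch (Lemma~\ref{lem:remove}), and that it then follows the recursive construction of a threshold graph. Our proofs use no results from these papers or from \cite{LMM}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:t0} obtains the formula of \cite{LMM} at $t=0$ from the same argument. For completeness, Section~\ref{sec:t1} proves their Tutte polynomial formula at $t=1$; there we only condense the original proof. Section~\ref{sec:trees} extends the product formula beyond threshold graphs.

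\section{Preliminaries}\label{sec:prelim}

In this section we recall the definitions from \cite{LMM} and write the Ehrhart function as a coefficient.

\subsection{Flows and their weights}

Let $G$ be a simple graph on $\{0,\dots,n\}$, where $n\ge1$. We write $i\to j$ if $i$ and $j$ are adjacent and $i>j$. Fix $\ba=(a_1,\dots,a_n)\in\ZZ^n_{>0}$, and for $W\subseteq\{1,\dots,n\}$ put $a(W)=\sum_{i\in W}a_i$. The \emph{flow polytope} $\F_G(\ba)$ consists of the nonnegative vectors $f=(f_{ij})_{i\to j}$ for which the outflow minus the inflow at each vertex $i\geq 1$ is $a_i$. The vertex $0$ is the \emph{sink}. With $\mu=-(1-q)(1-t)$, the \emph{$(q,t)$-Ehrhart function} is
\begin{equation}\label{eq:def}
\Ehr_{q,t}(\F_G(\ba))=\sum_f \mu^{\#\{f_{ij}>0\}-n}\prod_{f_{ij}>0}\frac{q^{f_{ij}}-t^{f_{ij}}}{q-t},
\end{equation}
where $f$ runs over the integer points of $\F_G(\ba)$. Each vertex $i\ge1$ has an outgoing edge with positive flow, so every term is a polynomial in $q$ and $t$.

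The generating function for the flow on a single edge is
\[
K(z)=1+\mu\sum_{b\ge1}\frac{q^b-t^b}{q-t}z^b=\frac{(1-z)(1-qtz)}{(1-qz)(1-tz)}.
\]
Put $z_0=1$, and let $\langle M\rangle\Phi$ denote the coefficient of a monomial $M$ in a series $\Phi$. Choosing the term in $(z_i/z_j)^{f_{ij}}$ from each factor below shows that
\begin{equation}\label{eq:coef}
\Ehr_{q,t}(\F_G(\ba))=\mu^{-n}\,\langle z_1^{a_1}\cdots z_n^{a_n}\rangle\prod_{i\to j}K(z_i/z_j).
\end{equation}
All our products are formal power series in $z_1,z_2/z_1,\dots,z_n/z_{n-1}$, so each coefficient is a finite sum.

\subsection{Threshold graphs}

A graph is a \emph{threshold graph} if it can be built from one vertex by successively adding vertices, each joined to all or to none of the earlier ones. We always label a threshold graph so that its degrees satisfy $d_0\ge\dots\ge d_n$. The neighbors of $i$ are then the $d_i$ smallest vertices other than $i$ (see \cite[Ch.~1]{MP}). In other words, for $j<i$,
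\begin{equation}\label{eq:thr}
i\to j\quad\Longleftrightarrow\quad d_j\ge i\quad\Longleftrightarrow\quad d_i>j.
\end{equation}
In particular, $\od_i=\min\{d_i,i\}$ is the outdegree of $i$. If $d_n=0$ there are no flows, and if $d_n>0$ every vertex $i\geq1$ is adjacent to the sink.

\section{Computing the $(q,q^{-1})$-Ehrhart function}\label{sec:main}

Throughout this section $t=q^{-1}$, so that
\[
\mu=\frac{(q-1)^2}{q},\qquad K(z)=\frac{1-z}{1-qz}\cdot\frac{1-z}{1-q^{-1}z}.
\]

\begin{theorem}\label{thm:main}
For every threshold graph $G$ and every $\ba\in\ZZ^n_{>0}$, with $b_i(q)$ as in \eqref{eq:b},
\[
\Ehr_{q,q^{-1}}(\F_G(\ba))=\prod_{i=1}^n q^{1-\od_ia_i}\,b_i(q).
\]
\end{theorem}

For $m\ge1$ let $K_m(z)=K(z)K(q^{-1}z)\cdots K(q^{1-m}z)$. This product can be lengthened at either end:
\begin{equation}\label{eq:ends}
K_m(z)K(q^{-m}z)=K_{m+1}(z),\qquad K_m(z)K(qz)=K_{m+1}(qz).
\end{equation}
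It also telescopes, and partial fractions give
\begin{equation}\label{eq:pf}
K_m(z)=\frac{(1-z)(1-q^{1-m}z)}{(1-qz)(1-q^{-m}z)}
=1+c_m\sum_{b\ge1}(q^b-q^{-mb})z^b,
\end{equation}
where
\[
c_m=\frac{(q-1)(1-q^{-m})}{q-q^{-m}}=(q-1)\frac{[m]_q}{[m+1]_q}.
\]

We now put $K_m$ on the edges into the sink. For $V\subseteq\{1,\dots,n\}$ define
\begin{equation}\label{eq:Z}
\Phi_m(V)=\prod_{i\in V}K_m(z_i)\prod_{\substack{i,j\in V\\ i\to j}}K(z_i/z_j),
\qquad
Z_m(V)=\mu^{-|V|}\,\Bigl\langle\prod_{i\in V}z_i^{a_i}\Bigr\rangle\Phi_m(V).
\end{equation}
Thus $Z_m(\emptyset)=1$. The next lemma, valid for any graph $G$, removes a dominating or an isolated vertex from $V$.

\begin{lemma}\label{lem:remove}
Let $m\geq1$, $v\in V$ and $W=V\setminus\{v\}$.
\begin{enumerate}[(a)]
\item If $i\to v$ for all $i\in W$, then
\[
Z_m(V)=q^{1-ma_v}\frac{[m]_q}{[m+1]_q}\,[(m+1)a_v+a(W)]_q\;Z_{m+1}(W).
\]
\item If $v$ has no neighbor in $W$, then
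\[
Z_m(V)=q^{1-ma_v}[a_v]_{q^{m+1}}[m]_q\;Z_m(W).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $P(x)=\prod_{i\in W}K(xz_i)=\sum_{b\ge0}p_bx^b$, where $p_b$ is homogeneous of degree $b$ in the $z_i$. Then $\Phi_m(V)=K_m(z_v)P(1/z_v)\Phi_m(W)$. Since $a_v+b\ge1$ for all $b\geq0$, equation \eqref{eq:pf} gives
\begin{align*}
\langle z_v^{a_v}\rangle\Phi_m(V)
&=c_m\sum_{b\ge0}\bigl(q^{a_v+b}-q^{-m(a_v+b)}\bigr)p_b\,\Phi_m(W)\\
&=c_m\bigl(q^{a_v}P(q)-q^{-ma_v}P(q^{-m})\bigr)\Phi_m(W).
\end{align*}
By \eqref{eq:ends}, the series $P(q^{-m})\Phi_m(W)$ is $\Phi_{m+1}(W)$, and the series $P(q)\Phi_m(W)$ is $\Phi_{m+1}(W)$ with every $z_i$ replaced by $qz_i$ (the ratios $z_i/z_j$ are unaffected). This replacement multiplies the coefficient of $\prod_{i\in W}z_i^{a_i}$ by $q^{a(W)}$. Hence
\[
Z_m(V)=\mu^{-1}c_m\bigl(q^{a_v+a(W)}-q^{-ma_v}\bigr)Z_{m+1}(W),
\]
which is (a), because $\mu^{-1}c_m=\frac{q}{q-1}\frac{[m]_q}{[m+1]_q}$.

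For (b), we have $\Phi_m(V)=K_m(z_v)\Phi_m(W)$, so $Z_m(V)=Z_m(\{v\})Z_m(W)$. Evaluate $Z_m(\{v\})$ by (a), using $[(m+1)a_v]_q=[m+1]_q[a_v]_{q^{m+1}}$.
\end{proof}

The three cases of \eqref{eq:b} correspond to removing a dominating vertex, the last vertex, and an isolated vertex.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d_n=0$, both sides vanish. Otherwise the left side is $Z_1(\{1,\dots,n\})$ by \eqref{eq:coef}, so the theorem is the case $(m,r)=(1,n)$ of the following claim: if $1\le m\le r\le n$, $d_m\le r$ and $d_r\ge m$, then
\begin{equation}\label{eq:claim}
Z_m(\{m,\dots,r\})=[m]_q\prod_{i=m}^r q^{1-\od_ia_i}\,b_i(q).
\end{equation}
We use induction on $r-m$, reading off adjacencies from \eqref{eq:thr}.
\begin{itemize}
\item Suppose $m=r$. Then $d_m=m$, and \eqref{eq:claim} is Lemma~\ref{lem:remove}(b) with $W=\emptyset$.

\item Suppose $m<r$ and $r\to m$. Then $d_m=r$ and $d_r\ge m+1$. So $\od_m=m$, and $i\to m$ for $m<i\le r$. Lemma~\ref{lem:remove}(a) gives
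\[
Z_m(\{m,\dots,r\})=q^{1-\od_ma_m}\,b_m(q)\,\frac{[m]_q}{[m+1]_q}\,Z_{m+1}(\{m+1,\dots,r\}),
\]
and the claim for $(m+1,r)$ applies, as $d_{m+1}\le d_m= r$.

\item Suppose $m<r$ and $r\not\to m$. Then $d_m\le r-1$ and $d_r=m$. So $\od_r=m$, and $r$ has no neighbor in $\{m,\dots,r-1\}$. Lemma~\ref{lem:remove}(b) gives
\[
Z_m(\{m,\dots,r\})=q^{1-\od_ra_r}\,b_r(q)\,Z_m(\{m,\dots,r-1\}),
\]
and the claim for $(m,r-1)$ applies, as $d_{r-1}\ge d_r=m$.\qedhere
\end{itemize}
\end{proof}

Taking every $d_i$ equal to $n$ gives the formula conjectured in \cite{AGHRS}.

\begin{corollary}[{\cite[Corollary 5.4]{LMM}}]
For $\ba\in\ZZ^n_{>0}$,
\[
\Ehr_{q,q^{-1}}(\F_{K_{n+1}}(\ba))=q^{\,n-\sum_i ia_i}\,[a_n]_{q^{n+1}}\prod_{i=1}^{n-1}[(i+1)a_i+a_{i+1}+\dots+a_n]_q.
\]
\end{corollary}

\begin{example}
Take degrees $(3,3,2,2)$ and $\ba=(1,1,1)$. The induction removes the vertices $1,3,2$, in that order, and gives $q^{-2}[4]_q[2]_q$. Directly, each of the vertices $2$ and $3$ sends its unit of flow to $0$ or to $1$, and the four flows have total weight $1+2(q+t)+(q^2+qt+t^2)$. The two expressions agree at $t=q^{-1}$.
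\end{example}

\section{Computing the $(q,0)$-Ehrhart function}\label{sec:t0}

At $t=0$ we have $\mu=q-1$ and $K(z)=(1-z)/(1-qz)$. The argument above now involves a single pole.

\begin{theorem}[{\cite[Theorem 4.2]{LMM}}]\label{thm:t0}
For every threshold graph $G$ and every $\ba\in\ZZ^n_{>0}$,
\[
\Ehr_{q,0}(\F_G(\ba))=\prod_{i=1}^n q^{\od_i(a_i-1)}[\od_i]_q.
\]
\end{theorem}

\begin{proof}
Both sides vanish if $d_n=0$. Otherwise define $\Phi_m$ and $Z_m$ by \eqref{eq:Z}, this time with
\[
K_m(z)=K(z)K(qz)\cdots K(q^{m-1}z)=\frac{1-z}{1-q^mz}=1+\mu[m]_q\sum_{b\ge1}q^{m(b-1)}z^b.
\]
In case (a) of Lemma~\ref{lem:remove}, with $P$ as in its proof,
\[
\mu^{-1}\langle z_v^{a_v}\rangle\Phi_m(V)=q^{m(a_v-1)}[m]_q\,P(q^m)\Phi_m(W)=q^{m(a_v-1)}[m]_q\,\Phi_{m+1}(W).
\]
So $Z_m(V)=q^{m(a_v-1)}[m]_qZ_{m+1}(W)$ in case (a), and $Z_m(V)=q^{m(a_v-1)}[m]_qZ_m(W)$ in case (b). Remove the vertices as in the proof of Theorem~\ref{thm:main}. In all three cases of that proof, the vertex $v$ being removed has $\od_v=m$.
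\end{proof}

\section{Computing the $(q,1)$-Ehrhart function}\label{sec:t1}

At $t=1$ we have $\mu=0$. The only flows that survive in \eqref{eq:def} are those in which each vertex other than the sink uses exactly one outgoing edge, and these have weight $\prod_{f_{ij}>0}[f_{ij}]_q$. The argument below is a compressed form of the first proof in \cite{LMM}, which rests on a decomposition due to Gessel \cite{Ges}.

\begin{theorem}[{\cite[Theorem 3.11(a)]{LMM}}]\label{thm:t1}
Let $G$ be a connected threshold graph and $\ba\in\ZZ^n_{>0}$. Form $\widetilde G$ by giving each edge $i\to j$ multiplicity $a_i$, and let $t_{\widetilde G}$ be its Tutte polynomial. Then $\Ehr_{q,1}(\F_G(\ba))=t_{\widetilde G}(1,q)$.
\end{theorem}

\begin{proof}
For a nonempty set $U$ of vertices, let $E(U)$ be the $(q,1)$-Ehrhart function of the induced graph $G[U]$, with sink $u=\min U$ and netflow $a_i$ at the other vertices. Let $C(U)=\sum_B(q-1)^{|B|-|U|+1}$, summed over the edge sets $B$ of the connected spanning subgraphs of $\widetilde G[U]$. By definition $t_{\widetilde G}(1,q)=C(\{0,\dots,n\})$, so it suffices to prove $E=C$ by induction on $|U|$.

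Both are $1$ if $|U|=1$, so let $|U|>1$. If $\max U$ is not adjacent to $u$, it is isolated in $G[U]$ by \eqref{eq:thr}, and both are $0$. Otherwise $u$ is adjacent to all the other vertices of $U$. Let $v$ be the smallest of these. Then both $X=E$ and $X=C$ satisfy
\[
X(U)=\sum_{v\in W\subseteq U\setminus\{u\}}[a(W)]_q\,X(W)\,X(U\setminus W).
\]
For $E$, let $W$ be the set of vertices whose flow passes through $v$, including $v$. A surviving flow splits into surviving flows on $W$ and on $U\setminus W$, together with the flow $a(W)$ on $v\to u$. For $C$, let $W$ be the component containing $v$ after $u$ is deleted. Then $B$ splits into connected spanning edge sets on $W$ and on $U\setminus W$, together with a nonempty subset $B'$ of the $a(W)$ edges between $W$ and $u$, and $\sum_{B'}(q-1)^{|B'|-1}=[a(W)]_q$.
\end{proof}

\begin{remark}
For $\ba=(1,\dots,1)$ we get $t_G(1,q)$. For a connected threshold graph this is known to equal $\sum_Tq^{\inv(T)}$, where $T$ runs over the spanning trees rooted at $0$ and $\inv(T)$ counts the pairs $i>j$ with $j$ a descendant of $i$; see \cite{Ges} and \cite[Proposition 10]{PYY}. This is the form stated in \cite[Theorem 3.8]{LMM}.
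\end{remark}

\section{About other graphs}\label{sec:trees}

Lemma~\ref{lem:remove} does not require $G$ to be a threshold graph. Let $T$ be a tree on $\{0,\dots,n\}$, rooted at $0$, in which each vertex is larger than its parent. Its \emph{comparability graph} $G_T$ joins each vertex to all of its proper ancestors. Write $\ell_i$ for the number of proper ancestors of $i$, and $D_i$ for the set of its proper descendants.

\begin{proposition}
For every $\ba\in\ZZ^n_{>0}$,
\[
\Ehr_{q,q^{-1}}(\F_{G_T}(\ba))=\prod_{i=1}^n q^{1-\ell_ia_i}\frac{[\ell_i]_q}{[\ell_i+1]_q}\,[(\ell_i+1)a_i+a(D_i)]_q.
\]
\end{proposition}

\begin{proof}
Use the notation of Section~\ref{sec:main}, and put $Y_i=Z_{\ell_i}(\{i\}\cup D_i)$ for $i\geq1$. By \eqref{eq:Z}, $Z_m(V)$ is multiplicative over the connected components of $G_T[V]$. So the left side is the product of the $Y_j$ over the children $j$ of $0$. Likewise, by Lemma~\ref{lem:remove}(a), $Y_i$ is the $i$th factor on the right times the product of the $Y_j$ over the children $j$ of $i$.
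\end{proof}

A connected threshold graph is the graph $G_T$ for which the parent of $i$ is $\od_i-1$. Two triangles sharing the vertex $0$ form a graph $G_T$ that is not a threshold graph.

\begin{thebibliography}{99}

\bibitem{AGHRS} D.~Armstrong, A.~Garsia, J.~Haglund, B.~Rhoades and B.~Sagan, \emph{Combinatorics of Tesler matrices in the theory of parking functions and diagonal harmonics}, J. Comb. \textbf{3} (2012), 451--494.

\bibitem{GHX} A.~M.~Garsia, J.~Haglund and G.~Xin, \emph{Constant term methods in the theory of Tesler matrices and Macdonald polynomial operators}, Ann. Comb. \textbf{18} (2014), 83--109.

\bibitem{GLWX} A.~M.~Garsia, E.~Leven, N.~Wallach and G.~Xin, \emph{A new plethystic symmetric function operator and the rational compositional shuffle conjecture at $t=1/q$}, arXiv:1501.00631.

\bibitem{Ges} I.~M.~Gessel, \emph{Enumerative applications of a decomposition for graphs and digraphs}, Discrete Math. \textbf{139} (1995), 257--271.

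\bibitem{GHSR} E.~Gorsky, G.~Hawkes, A.~Schilling and J.~Rainbolt, \emph{Generalized $q,t$-Catalan numbers}, Algebr. Comb. \textbf{3} (2020); arXiv:1905.10973.

\bibitem{GN} E.~Gorsky and A.~Negu\c{t}, \emph{Refined knot invariants and Hilbert schemes}, J. Math. Pures Appl. \textbf{104} (2015), 403--435.

\bibitem{Hag} J.~Haglund, \emph{A polynomial expression for the Hilbert series of the quotient ring of diagonal coinvariants}, Adv. Math. \textbf{227} (2011), 2092--2106.

\bibitem{Hai} M.~Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. \textbf{149} (2002), 371--407.

\bibitem{Lev} P.~Levande, \emph{Special cases of the parking functions conjecture and upper-triangular matrices}, Proceedings of FPSAC 2011.

\bibitem{LMM} R.~I.~Liu, K.~M\'esz\'aros and A.~H.~Morales, \emph{Flow polytopes and the space of diagonal harmonics}, Canad. J. Math. \textbf{71} (2019); arXiv:1610.08370. Theorem numbers refer to the arXiv text.

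\bibitem{MP} N.~V.~R.~Mahadev and U.~N.~Peled, \emph{Threshold Graphs and Related Topics}, Ann. Discrete Math. \textbf{56}, North-Holland, 1995.

\bibitem{MMR} K.~M\'esz\'aros, A.~H.~Morales and B.~Rhoades, \emph{The polytope of Tesler matrices}, Selecta Math. \textbf{23} (2017), 425--454.

\bibitem{PYY} D.~Perkinson, Q.~Yang and K.~Yu, \emph{$G$-parking functions and tree inversions}, Combinatorica \textbf{37} (2017), 269--282.

\bibitem{Wil} A.~T.~Wilson, \emph{A weighted sum over generalized Tesler matrices}, J. Algebraic Combin. \textbf{45} (2017), 825--855.

\end{thebibliography}

\end{document}
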